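\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}{Lemma}
 \newtheorem{cor}{Corollary}
 \newtheorem{prop}{Proposition}
\theoremstyle{definition}
 \newtheorem{ex}{Example}
 \newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hopficity is undecidable for generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Generalized Baumslag--Solitar groups are the fundamental groups of complexes built from circles and annuli. We prove that no algorithm decides whether such a group is Hopfian, even for a family of aspherical $2$-stratifolds with two branch curves in which only one attaching degree varies.\footnote{AMS classification numbers: 20F10, 20E08, 57M20, 57M07}
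\end{abstract}

\section{Introduction}

A $2$-{\it stratifold} is a compact connected complex made of disjoint circles, the branch curves, and compact surfaces. Each boundary curve of a surface covers one of the circles, and at least three sheets meet along every circle. We call it {\it annular} if all the surfaces are annuli. Its fundamental group is then a {\it generalized Baumslag--Solitar group} (GBS group), that is, the fundamental group of a finite graph of groups with infinite cyclic vertex and edge groups. Such a group is given by a graph with an integer label at each end of each edge.

A group is {\it Hopfian} if all its surjective endomorphisms are injective. The groups $BS(m,n)=\langle a,t : t^{-1}a^mt=a^n\rangle$, whose graph is a single loop, were introduced in \cite{BS} to give simple examples of groups that are not. By \cite{BS} and Collins and Levin \cite{CL}, $BS(m,n)$ is Hopfian exactly when $|m|=1$, or $|n|=1$, or $m$ and $n$ have the same prime divisors. One would like to extend this criterion to other graphs.

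\medskip
Question 1. Which GBS groups are Hopfian?
\medskip

A GBS group is residually finite if and only if it is some $BS(1,n)$ or is virtually the product of a free group and $\Z$ (see Levitt \cite{L}), and these groups are Hopfian. Levitt \cite{L} also determined the GBS quotients of $BS(m,n)$. Delgado, Robinson and Timm \cite{DRT} studied the homomorphisms that come from maps of graphs. To our knowledge Question 1 has remained open. Collins \cite{C} showed that the Hopf property cannot be recognized from an arbitrary finite presentation. GBS groups, however, form a very restricted class: their residual finiteness can be read from the labels, and the word problem is solvable for them, as it is for all $2$-stratifold groups \cite{GGH2}. Any effective answer to Question 1 would give a positive answer to the following.

\medskip
Question 2. Is there an algorithm that decides from a labelled graph whether its group is Hopfian?
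\medskip

Our main result, Theorem \ref{main}, answers Question 2 in the negative. There are two GBS groups $A$, $B$ and an integer $m$ such that the set of $n$ for which the GBS group $A*_{a^m=b^n}B$ is Hopfian is not recursively enumerable. The principal step is Theorem \ref{necessary}. It shows that a non-injective epimorphism of one of our groups onto itself forces a relation in a matrix group, which we may prescribe.

A quotient that we use resembles one in the work of G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil \cite{GGH} on spines of $3$-manifolds. They apply to a $2$-stratifold group the quotient $Q$ that kills the elements of finite order. This quotient is natural and can be read from the graph, so it turns abstract information about the group into conditions on the graph. Our groups are torsion free, so we let $Q$ kill the elements carried by the branch curves. For our examples this amounts to attaching a disk to each branch curve and then taking the quotient of \cite{GGH}. It is also a standard quotient of a GBS group \cite{CF}. Where \cite{GGH} uses the homology of the quotient, we use the automorphism that an epimorphism induces on it.

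Several other tools are borrowed. Slide moves are classical, see \cite{CF}. Our crossing move is a case of the connection move of Ascari, Casals-Ruiz and Kazachkov \cite{ACK}, and the levels of section 2 are a form of their affine representation of a labelled graph. Ends of edges with minimal labels, which cannot be moved, play a role in \cite{ACK2}. The folding arguments follow Stallings \cite{St} and Bestvina and Feighn \cite{BF}. The matrix group is built from Mihailova's fiber product \cite{Mi}, in the manner of \cite{Miller} and \cite{BMV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Annular $2$-stratifolds and their graphs.}

In this section we fix notation and describe the maps of graphs that we shall use.

A {\it labelled graph} $\Gamma$ is a finite connected graph in which every oriented edge $e$ has a positive integer label $\lambda(e)$, placed at its initial vertex. (We shall not need negative labels.) The reverse of an edge or path $\gamma$ is $\bar\gamma$, and paths are composed from left to right. The space $X_\Gamma$ has a circle for each vertex and an annulus for each pair $\{e,\bar e\}$, attached with degrees $\lambda(e)$ and $\lambda(\bar e)$. It is aspherical \cite{SW}. If $\Gamma$ has an edge and all labels are at least $3$, then $X_\Gamma$ is an annular $2$-stratifold. Its bicolored graph, in the sense of \cite{GGH}, is $\Gamma$ with the vertices colored black and a white vertex inserted in each edge.

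Let $\G(\Gamma)$ be the fundamental groupoid of $X_\Gamma$ with one base point on each circle. Its objects are the vertices of $\Gamma$. It is generated by the edges and by a loop $a_v$ at each vertex $v$, with relations
\begin{equation}\label{rel}
e\bar e=1,\qquad a_v^{\lambda(e)}\,e=e\,a_{v'}^{\lambda(\bar e)}\qquad\text{for each edge $e$ from $v$ to $v'$.}
\end{equation}
Killing all $a_v$ gives a functor $Q:\G(\Gamma)\to\Pi(\Gamma)$ onto the fundamental groupoid of the graph $\Gamma$. We identify the elements of $\Pi(\Gamma)$ with reduced edge paths.

An edge $e$ {\it carries} $m$ to $m'$ if $m=\lambda(e)n$ and $m'=\lambda(\bar e)n$ for some positive integer $n$. A path $e_1\cdots e_r$ carries $m_0$ to $m_r$ if there are numbers $m_i$, its {\it levels}, such that $e_i$ carries $m_{i-1}$ to $m_i$. If $\gamma$ carries $m$ to $m'$, then so does its reduction, $\bar\gamma$ carries $m'$ to $m$, and $\gamma$ carries $mn$ to $m'n$ for all $n\geq1$. The ratio $m'/m=\prod\lambda(\bar e_i)/\lambda(e_i)$ depends only on the homotopy class of $\gamma$.

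\begin{lem}\label{carry}
Let $m,m'>0$. If $g\in\G(\Gamma)$ satisfies $a_v^mg=ga_{v'}^{m'}$, then $Qg$ carries $m$ to $m'$. Conversely, if a path $\gamma$ from $v$ to $v'$ carries $m$ to $m'$, then $a_v^m\gamma=\gamma a_{v'}^{m'}$.
\end{lem}

\begin{proof}
The second statement follows from (\ref{rel}). For the first, write $g$ as a reduced word of the graph of groups, with edges $e_1,\dots,e_r$. If $r\geq1$, the normal form theorem \cite{Serre} shows that the word $g^{-1}a_v^mg$ is not reduced. A reduction can occur only at the middle subword $\bar e_1a_v^me_1$, so $\lambda(e_1)$ divides $m$. By induction on $r$, the path $e_1\cdots e_r$ carries $m$ to $m'$, and $Qg$ is its reduction.
\end{proof}

Let $\Gamma'$ and $\Gamma$ have the same vertices. An {\it admissible map} $f:\Gamma'\to\Gamma$ is an isomorphism $\Pi(\Gamma')\to\Pi(\Gamma)$, fixing the vertices, such that $f(e)$ carries $\lambda(e)$ to $\lambda(\bar e)$ for every edge $e$ of $\Gamma'$. Then $f(\gamma)$ carries $m$ to $m'$ whenever $\gamma$ does, so a composition of admissible maps is admissible. We call $f$ an {\it equivalence} if $f^{-1}$ is admissible too.

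By Lemma \ref{carry}, an admissible map induces a functor $f_*:\G(\Gamma')\to\G(\Gamma)$ with $a_v\mapsto a_v$ and $e\mapsto f(e)$. This respects composition. In particular, an equivalence induces an isomorphism $\pi_1(X_{\Gamma'})\cong\pi_1(X_\Gamma)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of endomorphisms of $\pi_1(X_\Gamma)$}

In this section we show that epimorphisms pass to the quotient $Q$, and we obtain a test for injectivity. We assume that $\Gamma$ has an edge and that all labels are at least $3$.

Let $G=\pi_1(X_\Gamma)$ be the group of $\G(\Gamma)$ at a base vertex $v_0$. Let $T$ be the Bass--Serre tree over the bicolored graph. Its black vertices are the cosets $g\langle a_v\rangle$, where $g\in\G(\Gamma)$ runs from $v_0$ to $v$. All vertex and edge stabilizers are infinite cyclic. An element of $G$ is {\it elliptic} if it fixes a vertex of $T$, that is, if it has the form $ga_v^mg^{-1}$. The elliptic elements generate a normal subgroup $E$, and $QG=G/E$ is the free group $\pi_1(\Gamma)$.

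Since $E$ is generated by elements with fixed points, $T/E$ is a tree, and $E$ is the fundamental group of a tree of infinite cyclic groups \cite{Serre}. A homomorphism from one vertex group to $\mathbb{Q}$ therefore extends uniquely to $E$, one edge at a time. So every homomorphism $E\to\mathbb{Q}$ is a rational multiple of the homomorphism
$$\rho:E\to\mathbb{Q},\qquad \rho(a_{v_0})=1.$$
It is injective on each vertex stabilizer. Up to sign, it maps a generator of such a stabilizer to a product of labels and inverses of labels.

\begin{lem}\label{epi}
An epimorphism $\varphi:G\to G$ maps elliptic elements to elliptic elements, induces an automorphism of $QG$, and satisfies $\varphi(E)=E$.
\end{lem}

\begin{proof}
All vertex stabilizers are commensurable. So an elliptic element $x$ satisfies, for each $g\in G$, a relation $gx^ig^{-1}=x^j$ with $i,j\neq0$. As $\varphi$ is onto, the same is true of $\varphi(x)$. If $\varphi(x)$ were not elliptic, its axis would be $G$-invariant. But the action is cocompact and $T$ has no terminal vertices, so $T$ has no proper invariant subtree, and $T$ is not a line.

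Thus $\varphi(E)\subset E$. The induced epimorphism of the finitely generated free group $QG$ is an automorphism. Hence $\varphi^{-1}(E)=E$, and so $\varphi(E)=E$.
\end{proof}

\begin{prop}\label{injective}
Let $\Phi:\G(\Gamma)\to\G(\Gamma)$ be a functor that fixes all objects and all $a_v$, with $Q\Phi=Q$. Then its restriction $\varphi:G\to G$ is injective.
\end{prop}

\begin{proof}
The map $\varphi$ induces the identity on $G/E$. If $x=ga_v^mg^{-1}$, then $\varphi(x)$ is the conjugate of $x$ by $\Phi(g)g^{-1}\in E$. In particular, $\varphi$ kills no non-trivial elliptic element.

Consider pairs $(S,\mu)$ of the following kind. $S$ is a cocompact $G$-tree with infinite cyclic vertex and edge stabilizers, and the elements with a fixed point in $S$ are exactly the elliptic ones. The map $\mu:S\to T$ is $\varphi$-equivariant and sends edges to edges.

Such a pair exists. The map $g\langle a_v\rangle\mapsto\Phi(g)\langle a_v\rangle$ is $\varphi$-equivariant and keeps each black vertex in its $E$-orbit. It therefore separates any two black vertices at distance $2$. Subdivide the segment between them anew and map it onto the geodesic between their images.

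For any pair, adjacent vertices of $S$ have images of different colors, so they lie in different $G$-orbits. Also $S/E$ is a tree. Choose a pair with the least number of edge orbits. Subject to this, let the sum over the edge orbits of the finite indices $[G_{\mu(e)}:\varphi(G_e)]$ be least. We claim that $\mu$ is locally injective.

Suppose that distinct edges $e_1=[v,v_1]$ and $e_2=[v,v_2]$ have the same image. Identifying $ge_1$ with $ge_2$ for all $g\in G$ gives a $G$-tree $S'$ through which $\mu$ factors. Let $x$ generate $G_{v_1}$. There are two cases, which are the folds of types IIA and IA in \cite{BF}.

(a) $e_2=ye_1$ with $y\in E$. Then $y$ fixes $v$. The fold enlarges $G_{e_1}$ properly to $\langle G_{e_1},y\rangle\subset G_v$, and it replaces $G_{v_1}$ by $\langle x,y\rangle$. Put $I=[v_1,v]$.

(b) $e_1$ and $e_2$ have different images in $S/E$. Then so do $v_1$ and $v_2$. If $v_2=gv_1$ with $g\in G$, then $\varphi(g)$ fixes $\mu(v_1)$, so $g\in E$, a contradiction. Thus the fold merges two vertex orbits and two edge orbits. The new edge stabilizer is $\langle G_{e_1},G_{e_2}\rangle\subset G_v$. The new vertex stabilizer is $\langle x,y\rangle$, where $y$ generates $G_{v_2}$. Put $I=[v_1,v_2]$.

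In both cases the stabilizers in the other orbits do not change, $I$ embeds in $S/E$, and $x$ and $y$ fix opposite ends of $I$. The elements $\varphi(x)$ and $\varphi(y)$ lie in the cyclic group $G_{\mu(v_1)}$, which fixes a vertex of $S$. They are $E$-conjugate to $x$ and $y$. So the fixed trees of $x$ and $y$ in $S$ have images in $S/E$ that meet. These images are subtrees, and therefore they share a vertex of the image of $I$.

Now suppose that $x$ fixes an endpoint $u$ of an edge $e$ and also fixes an edge in the $E$-orbit of $e$. Then $\rho(x)\in\rho(G_e)$. Since $\rho$ is injective on $G_u$, the element $x$ fixes $e$. The same holds for $y$. Proceeding along $I$ from its two ends, we find a vertex of $I$ fixed by both $x$ and $y$.

So $\langle x,y\rangle$ is a cyclic group of elliptic elements, and $S'$ gives another pair of our kind. It has fewer edge orbits in case (b), and a smaller sum of indices in case (a). This contradiction proves the claim.

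A locally injective map of trees is injective. Hence $\ker\varphi$ acts trivially on $S$, consists of elliptic elements, and is trivial.
\end{proof}

We also record a well-known consequence of M.~Hall's theorem \cite{H} that finitely generated subgroups of a free group are closed in the profinite topology.

\begin{lem}\label{hall}
Let $\theta$ be an automorphism of a finitely generated free group $F$, and let $C$ be a finitely generated subgroup with $\theta(C)\subset C$. Then $\theta(C)=C$.
\end{lem}

\begin{proof}
In the quotient of $F$ by a characteristic subgroup of finite index, the images of $\theta(C)$ and $C$ have the same order, so they coincide. Thus $C$ lies in the closure of $\theta(C)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations and their moves.}

In this section we associate to a finite set of matrices a family of labelled graphs with two vertices, $L$ and $R$. One label of each graph encodes a vector, on which the matrices act through equivalences.

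Let $V=\Z^d$, $d\geq2$, with basis $\eps_1,\dots,\eps_d$. Put $\eps_0=-(\eps_1+\dots+\eps_d)$ and $\eps=\eps_d$. Let $K$ be a finite set of at least two {\it keys}, one of them called $0$. For each $\alpha\in K$ let $g_\alpha\in GL(V)$ be given, with $g_\alpha\eps=\eps$ and $g_0=1$. Define
$$H=\langle g_\alpha:\alpha\in K\rangle,\qquad H_0=\langle g_\beta g_\alpha g_\beta^{-1}g_\alpha^{-1}:\alpha,\beta\in K\rangle\subset H.$$
Let $\Omega$ be the set of vectors whose image in $V/\Z\eps$ is non-zero and divisible by $2$. It is invariant under $H$, under $-1$, and under translation by $\Z\eps$.

Take a set $J=J_L\sqcup J_R$ of {\it sites}, with $|J_L|=2$ and $|J_R|=|K|-1$. The sites in $J_\sigma$ {\it belong} to the vertex $\sigma\in\{L,R\}$. Choose distinct primes
$$c,\quad z,\quad q,\quad s_j\ (j\in J),\quad p_{\alpha,i}\ (\alpha\in K,\ 0\leq i\leq d).$$
Let $W_\alpha$ be the multiplicative monoid generated by $z,p_{\alpha,0},\dots,p_{\alpha,d}$, and let $u_\alpha$ be the product of these $d+2$ primes. Let $W_L$ be generated by all the $W_\alpha$, and $W_R$ by $W_L$ and $q$. Write $|w|$ for the number of prime factors of $w$, counted with multiplicity.

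Define homomorphisms $\nu_L,\nu_R$ from the group generated by $W_R$ to $V$ by
$$\begin{array}{lll}
\nu_L(z)=0,&\quad\nu_L(q)=-\eps,&\quad\nu_L(p_{\alpha,i})=-\eps_i,\\[2pt]
\nu_R(z)=0,&\quad\nu_R(q)=\eps,&\quad\nu_R(p_{\alpha,i})=g_\alpha\eps_i.
\end{array}$$
Then $\nu_\sigma(u_\alpha)=0$, $\nu_\sigma(W_\alpha)=V$, and
\begin{equation}\label{nu}
\nu_R(w)=-g_\alpha\nu_L(w)\qquad\text{for }w\in W_\alpha q^{\Z}.
\end{equation}

Call $w,w'\in W_\sigma$ {\it congruent} if $\nu_\sigma(w)=\nu_\sigma(w')$ and $|w|=|w'|$. By R\'edei's theorem \cite{R}, every congruence on a finitely generated commutative monoid is finitely generated. So we can fix a finite set $B_\sigma$ of congruent pairs, containing $(1,1)$, such that any two congruent elements are joined by a sequence of steps $ww_1\leftrightarrow ww_2$ with $w\in W_\sigma$ and $(w_1,w_2)\in B_\sigma$.

Let $\iota:K\to J$ be injective. It misses exactly one site $h$, the {\it hole}. Let $\sigma$ be the vertex to which $h$ does not belong. Let $l\in J_\sigma$, and let $w\in W_\sigma$ satisfy $\nu_\sigma(w)\in\Omega$. The {\it configuration} $\Gamma(\iota,l,w)$ is the labelled graph with vertices $L,R$ and the following edges. We list the labels of an edge $e$ in the order $(\lambda(e),\lambda(\bar e))$.

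\begin{itemize}
\item {\it Neutral loops.} At each vertex $\tau$ there is a loop with labels $(s_jz^2w_1,\,s_{j'}z^2w_2)$ for all $j,j'\in J_\tau$ and $(w_1,w_2)\in B_\tau$.
\item {\it Key loops.} For $j=\iota(\alpha)$ there is a loop $e_j$ with labels $(cs_j,\,cs_ju_\alpha)$, at the vertex to which $j$ belongs.
\item {\it The bridge.} There is an edge $e_h$ with labels $(cs_h,\,cs_lw)$, running from the vertex to which $h$ belongs to the vertex $\sigma$.
\end{itemize}

The {\it value} of the configuration is $\nu_\sigma(w)$. The neutral loops are the same in all configurations. There are two kinds of {\it moves} on $\Gamma=\Gamma(\iota,l,w)$. Each gives a configuration $\Gamma'$, whose key loops and bridge we denote by $e'_j$, and an equivalence $\Gamma'\to\Gamma$. Edges that are not mentioned are mapped identically.

\medskip
{\it Slide.} Let $\delta$ be a path of loops at $\sigma$ that carries $cs_lw$ to some number. By the form of the labels, this number is $cs_{l'}w'$ with $l'\in J_\sigma$, $w'\in W_\sigma$ and $\nu_\sigma(w')=\nu_\sigma(w)$. Put $\Gamma'=\Gamma(\iota,l',w')$ and map $e'_h\mapsto e_h\delta$. The inverse is the slide along $\bar\delta$. The value does not change.

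\medskip
{\it Crossing of the key $\alpha$.} Suppose that $l=\iota(\alpha)$ and $ww'=u_\alpha^N$ with $w'\in W_\alpha$, so that also $w\in W_\alpha$. Let $\iota'(\alpha)=h$, and let $\iota'=\iota$ on the other keys. Put $\Gamma'=\Gamma(\iota',h,w')$, whose hole is $l$, and map
$$e'_h\mapsto e_he_l\bar e_h,\qquad e'_l\mapsto e_l^N\bar e_h.$$
The first path carries $cs_h$ to $cs_hu_\alpha$ and the second carries $cs_l$ to $cs_hw'$, as required. The inverse is given by $e_l\mapsto e'_le'_h\bar e'_l$ and $e_h\mapsto(e'_h)^N\bar e'_l$, which is the crossing of $\alpha$ back. By (\ref{nu}), the value $x$ becomes $g_\alpha x$ if the key goes from $L$ to $R$, and $g_\alpha^{-1}x$ if it goes from $R$ to $L$.

\medskip
Thus configurations related by moves have values in the same $H$-orbit.

\begin{remark}\label{inverted}
Levels, admissible maps, configurations and moves are defined by divisibility alone. We shall also use them {\it with $q$ inverted}. This means that the positive integers are replaced by the positive elements of $\Z[1/q]$, and $W_\alpha,W_\sigma$ by $W_\alpha q^{\Z},W_\sigma q^{\Z}$. The neutral loops stay the same. Since (\ref{nu}) holds on $W_\alpha q^{\Z}$, the moves have the same effect on values. We attach no group to a graph with non-integral labels.
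\end{remark}

\begin{lem}\label{exits}
In a configuration, with or without $q$ inverted, the only oriented edge whose label divides $cs_j$ is $e_j$. The only oriented edges whose labels divide $cs_ju_\alpha$ are $e_j$ and, if $\iota(\alpha)=j$, also $\bar e_j$.
\end{lem}

\begin{proof}
It suffices to prove the second statement. The labels of the neutral loops are divisible by $z^2$, and $cs_ju_\alpha$ is not. The label $cs_i$ divides $cs_ju_\alpha$ only if $i=j$. The label $cs_iu_\beta$ does so only if $i=j$ and $\beta=\alpha$.

There remains the label $cs_lw$ of $\bar e_h$. If it divides $cs_ju_\alpha$, then $w$ is a product of distinct prime factors of $u_\alpha$ and a power of $q$. So the first $d-1$ coordinates of $\nu_L(w)$ lie in $\{-1,0,1\}$, and $\nu_L(w)\notin\Omega$. By (\ref{nu}), also $\nu_R(w)\notin\Omega$. This contradicts the definition of a configuration.
\end{proof}

Finally, let $D_R$ be the product of all the chosen primes, and let $D_L=D_R/q$. Let $\widehat\Gamma$ be obtained from a configuration $\Gamma$ by multiplying each label at a vertex $\tau$ by $D_\tau$. The {\it group of the configuration} is
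$$G(\Gamma)=\pi_1(X_{\widehat\Gamma}).$$
A path from $\tau$ to $\tau'$ carries $m$ to $m'$ in $\Gamma$ if and only if it carries $D_\tau m$ to $D_{\tau'}m'$ in $\widehat\Gamma$. So the admissible maps $\Gamma'\to\Gamma$ and $\widehat{\Gamma'}\to\widehat\Gamma$ are the same, and configurations related by moves have isomorphic groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary Conditions}

In this section we show that $G(\Gamma)$ can be non-Hopfian only if some element of $H$ shifts the value of $\Gamma$ by a non-zero multiple of $\eps$. We begin by finding the admissible maps. They are not assumed to be equivalences.

\begin{prop}\label{moves}
Let $f:\Gamma'\to\Gamma$ be an admissible map of configurations, with or without $q$ inverted, that fixes every neutral loop. Then $f$ is a composition of moves.
\end{prop}

\begin{proof}
Let $\iota$ and $e_j$ refer to $\Gamma$. Write $\Gamma'=\Gamma(\iota',l,w)$, with edges $e'_j$, hole $h'$, and $l\in J_\sigma$. Put $y_j=f(e'_j)$. This is a non-trivial reduced path with initial level $cs_j$, so it begins with $e_j$ by Lemma \ref{exits}.

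For $j=\iota'(\alpha)$ write the closed path $y_j$ without cancellation as $\gamma_j\zeta_j\bar\gamma_j$, where $\zeta_j$ is cyclically reduced. Then:
\begin{equation}\label{stem}
\text{if $\gamma_j$ is empty, then $\iota(\alpha)=j$ and $\bar y_j$ begins with $\bar e_j$.}
\end{equation}
Indeed, $\bar y_j$ has initial level $cs_ju_\alpha$, and it does not begin with $e_j$ because $y_j$ is cyclically reduced. So Lemma \ref{exits} applies.

Build a graph $\Delta$ with a map to $\Gamma$ as follows. Start with $L$, $R$ and the neutral loops. For each $j\neq h'$ attach a {\it lollipop} at the vertex to which $j$ belongs. It consists of a stem spelling $\gamma_j$, possibly empty, followed by a circle spelling $\zeta_j$. The graph $\Delta$ has two components, one containing $L$ and one containing $R$.

The edges leaving $L$ and $R$ map to the neutral loops, to the $e_j$ with $j\neq h'$, and, by (\ref{stem}), to those $\bar e_j$ for which $\gamma_j$ is empty. These oriented edges are distinct, and $e_{h'}$ is not among them. At the other vertices the map is locally injective by the choice of $\gamma_j$ and $\zeta_j$. So $\Delta\to\Gamma$ is an immersion. We argue by induction on the number of edges of $\Delta$.

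Let $\eta=y_{h'}$. Write $\eta=\eta_1\eta_2$, where $\eta_2$ is the longest terminal segment that lifts to a path in $\Delta$ ending at $\sigma$. Let $v$ be the initial vertex of this lift.

\medskip
{\it Case 1: $\eta_1$ is not empty.} Attach to $\Delta$ an arc spelling $\eta_1$, from the vertex to which $h'$ belongs to the vertex $v$. Its ends lie in different components of $\Delta$. The resulting connected graph $\Delta^+$ still immerses in $\Gamma$, because $\eta_1$ begins with $e_{h'}$ and $\eta_2$ is maximal. Every path $f(e)$ lifts to a path in $\Delta^+$ with ends in $\{L,R\}$. Since $f$ is onto, $\Delta^+\to\Gamma$ is surjective on fundamental groups. An immersion of connected graphs with this property is an embedding \cite{St}.

Hence $\Delta^+$ has only two vertices. It follows that $y_j=e_j$ for $j\neq h'$ and that $\eta_1=e_{h'}$. For $j=\iota'(\alpha)$, the edge $e_j$ is then a loop carrying $cs_j$ to $cs_ju_\alpha$, so $\iota=\iota'$. Thus $f$ is the slide along $\eta_2$.

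\medskip
{\it Case 2: $\eta_1$ is empty.} Then $v$ lies over the vertex of $\Gamma$ other than $\sigma$. So $v\neq\sigma$, and $v$ lies in the lollipop of some $j=\iota'(\alpha)\in J_\sigma$.

We first arrange that the lift of $\eta$ stays in this lollipop. Let $\eta''$ be the part of $\eta$ that remains after the lift first reaches $\sigma$. It is a concatenation, without cancellation, of neutral loops and reduced forms of powers $y_i^n$, where $i=\iota'(\beta)\in J_\sigma$ and $n\neq0$. If $n>0$, such a subpath begins with $e_i$. So its initial level $m$ is divisible by $cs_i$, and its final level is $mu_\beta^n$. The path $(e'_i)^n$ of $\Gamma'$ also carries $m$ to $mu_\beta^n$. For $n<0$ we apply this to the reversed subpath.

Consequently $\eta''=f(\delta)$, where $\delta$ is a path of loops at $\sigma$ in $\Gamma'$ that carries the initial level of $\eta''$ to $cs_lw$. Composing $f$ with the slide along $\bar\delta$ removes $\eta''$ and leaves $\Delta$ unchanged. We keep the same notation for the new map and configuration.

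The first edge of the lift of $\eta$ is an edge of the lollipop at $v$ that maps to $e_{h'}$. The lift of $y_j$ traverses this edge in at least one direction. So $y_j$ has an initial segment $\xi$ whose lift ends at $v$ and whose final level is divisible by $\lambda(e_{h'})=cs_{h'}$. Say $\xi$ carries $cs_j$ to $cs_{h'}w'$. Since $\eta$ carries $cs_{h'}$ to $cs_lw$, the path $\xi\eta$ carries $cs_j$ to $cs_lww'$. It lifts to a closed path in the lollipop, so it is homotopic to $y_j^N$ for some integer $N$. Therefore
$$s_lww'=s_ju_\alpha^N.$$
Comparing prime factors gives $l=j$, $N\geq0$ and $ww'=u_\alpha^N$. So the key $\alpha$ of $\Gamma'$ can cross.

Compose $f$ with this crossing. The new loop of the key $\alpha$, at the site $h'$, maps to the reduction of $\eta y_j\bar\eta$. This path lifts to a generator of the fundamental group of the old lollipop based at $v$. So the new lollipop consists of the old circle and the shortest path from $v$ to that circle. The other lollipops are unchanged.

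If the old stem were empty, the new one would be empty too. Then (\ref{stem}), applied to both maps, would give $\iota(\alpha)=j$ and $\iota(\alpha)=h'$, which is impossible. So the old stem is not empty, and the new one is shorter because $v\neq\sigma$. By induction the new map is a composition of moves. Since the inverse of a move is a move, so is $f$.
\end{proof}

\begin{thm}\label{necessary}
Let $\Gamma=\Gamma(\iota,l,w)$ be a configuration with hole $h\in J_L$ and value $x$. If $G(\Gamma)$ is not Hopfian, then $gx=x+k\eps$ for some $g\in H$ and some integer $k\neq0$.
\end{thm}

\begin{proof}
We base $G=G(\Gamma)$ at $L$ and put $a=a_L$, $b=e_ha_R\bar e_h$. Let $\varphi:G\to G$ be a non-injective epimorphism. Its powers and its compositions with inner automorphisms are again non-injective epimorphisms.

\medskip
{\it Step 1: the branch curves.} Attach a disk of degree $D_\tau$ to the branch curve of $X_{\widehat\Gamma}$ at each vertex $\tau$. As $D_\tau$ divides all labels at $\tau$, the new $2$-stratifold has group $\Z_{D_L}*\Z_{D_R}*\pi_1(\Gamma)$. So $G$ maps onto $\Z_{D_L}\times\Z_{D_R}$, with $a$ and $b$ going to generators of the two factors.

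By Lemma \ref{epi}, each of $\varphi(a),\varphi(b)$ is conjugate to a power of $a$ or of $b$, and together they normally generate $E$. Their images therefore generate $\Z_{D_L}\times\Z_{D_R}$, one image generating each factor. Replacing $\varphi$ by $\varphi^4$, we may assume that $\varphi(a)$ is conjugate to $a^{\kappa_L}$ and $\varphi(b)$ to $b^{\kappa_R}$, where $\kappa_\tau$ is positive and prime to $D_\tau$.

On $E$ we have $\rho\varphi=r\rho$ for some $r\in\mathbb{Q}$. Since $\varphi(E)=E$ and $1\in\rho(E)\subset\Z[1/D_R]$, the number $r$ is a unit of $\Z[1/D_R]$. The values of $\rho$ on conjugates of $a$ and $b$ are also units. Hence $\kappa_L$ and $\kappa_R$ are units of $\Z[1/D_R]$. It follows that
$$\kappa_R=1,\qquad\kappa_L=q^k\quad\text{for some }k\geq0.$$

After an inner automorphism, $\varphi(a)=a^{\kappa_L}$ and $\varphi(b)=tbt^{-1}$ with $t\in G$. Extend $\varphi$ to a functor $\Phi$ of $\G(\widehat\Gamma)$ by $\Phi(e_h)=te_h$. Then $\Phi(a_\tau)=a_\tau^{\kappa_\tau}$ for both vertices. So $Q\Phi=fQ$ for a functor $f$ of $\Pi(\Gamma)$, which is an automorphism by Lemma \ref{epi}. Applying $\Phi$ to (\ref{rel}) and using Lemma \ref{carry}, we find that for every edge $e$ of $\Gamma$ from $\tau$ to $\tau'$,
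\begin{equation}\label{weights}
f(e)\text{ carries }\kappa_\tau\lambda(e)\text{ to }\kappa_{\tau'}\lambda(\bar e).
\end{equation}

\medskip
{\it Step 2: the neutral loops.} Let $F_\tau\subset\pi_1(\Gamma,\tau)$ be generated by the neutral loops at $\tau$. The prime $c$ divides no label of a neutral loop and divides all other labels. So a path whose initial level is prime to $c$ consists of neutral loops. By (\ref{weights}) we get $f(F_\tau)\subset F_\tau$, and by Lemma \ref{hall}, $f(F_\tau)=F_\tau$.

Let $f_0$ agree with $f$ on the neutral loops and fix the other edges. Let $f_1$ fix the neutral loops and agree with $f$ on the other edges. Then $f=f_1\circ f_0$, and both $f_0$ and $f_1$ are automorphisms of $\Pi(\Gamma)$.

\medskip
{\it Step 3: $k\neq0$.} Suppose $k=0$. By (\ref{weights}), $f_0$ and $f_1$ are admissible. By Proposition \ref{moves}, $f_1$ is an equivalence.

To see that $f_0$ is one too, let $e$ be a neutral loop at $\tau$, and let $C\subset F_\tau$ be the subgroup of paths that carry $\lambda(e)$ to itself. Neutral loops preserve the number of prime factors of a level and involve only finitely many primes. So only finitely many levels can be reached from $\lambda(e)$. They are the vertices of a finite graph, with an edge for each way in which a neutral loop carries one to another. The group $C$ is the image of its fundamental group, and so is finitely generated.

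Since $f_0$ is admissible, $f_0(C)\subset C$, and Lemma \ref{hall} gives $f_0(C)=C$. Both $e$ and $f_0(e)$ carry $\lambda(e)$ to $\lambda(\bar e)$, so $e\in Cf_0(e)$. Therefore $f_0^{-1}(e)\in Ce$ carries $\lambda(e)$ to $\lambda(\bar e)$.

Thus $f$ is an equivalence. The functor $(f^{-1})_*\circ\Phi$ satisfies the hypotheses of Proposition \ref{injective}. So $\varphi$ is injective, a contradiction.

\medskip
{\it Step 4: the value.} Now invert $q$, as in Remark \ref{inverted}. We may then divide all levels of a path by $q^k$. By (\ref{weights}), $f(e)$ carries $\lambda(e)$ to $\lambda(\bar e)$ for every loop $e$, and $f(e_h)$ carries $cs_h$ to $cs_lwq^{-k}$. So $f_1$ is an admissible map
$$\Gamma(\iota,l,wq^{-k})\to\Gamma(\iota,l,w).$$
By Proposition \ref{moves} it is a composition of moves. Hence the values $x-k\eps$ and $x$ lie in the same $H$-orbit. If $g(x-k\eps)=x$, then $gx=x+k\eps$.
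\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realizations of epimorphisms.}

We first construct non-injective epimorphisms, and then choose the matrices. Fix $\iota$ so that $J_L$ consists of $\iota(0)$ and the hole $h$, and fix $l\in J_R$. Write $G_w=G(\Gamma(\iota,l,w))$.

\begin{ex}\label{lower}
A non-injective epimorphism $G_{wq^k}\to G_w$ for $k\geq1$.

Deleting the bridge from $\widehat\Gamma$ leaves two labelled graphs with one vertex each. They do not depend on $w$. Let $A$ and $B$ be their groups, with vertex generators $a$ at $L$ and $b$ at $R$. Put $m=D_Lcs_h$ and $n=D_Rcs_lw$. Then
$$G_w=A*_{a^m=b^n}B,\qquad G_{wq^k}=A*_{a^m=b^{nq^k}}B.$$
Send $a$ to $a^{q^k}$, and fix $b$ and all the loops. This respects the relations and defines a homomorphism $G_{wq^k}\to G_w$. Its image contains $a^{q^k}$ and $b^n=a^m$. Since $q$ does not divide $m$, it is onto.

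The commutator $[a,b^n]$ maps to $[a^{q^k},a^m]=1$. It is non-trivial in $G_{wq^k}$, because neither $a$ nor $b^n$ lies in the amalgamated subgroup.
\end{ex}

Call a configuration {\it balanced} if its number $w$ has $|w|$ divisible by $d+2$.

\begin{lem}\label{balanced}
{\upshape(a)} Two balanced configurations with the same map $K\to J$ and the same value are related by a slide.

{\upshape(b)} In a balanced configuration whose bridge ends at $\sigma$, any key placed in $J_\sigma$ can cross after a slide, with a balanced result.
\end{lem}

\begin{proof}
(a) Let the bridges end at $\sigma$, with labels $cs_jw$ and $cs_{j'}w'$. Every site in $J_\sigma$ holds a key. Sliding around a key loop multiplies the label by some $u_\alpha$, and $|u_\alpha|=d+2$. So we can arrange that $w=z^2w_1$ and $w'=z^2w_2$ with $|w_1|=|w_2|$. Then $w_1$ and $w_2$ are congruent, and a path of neutral loops carries $cs_jw$ to $cs_{j'}w'$.

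(b) Let the key be $\alpha$, at the site $j$. Since $\nu_\sigma(W_\alpha)=V$ and $\nu_\sigma(z)=0$, the value equals $\nu_\sigma(w)$ for some $w\in W_\alpha$ with $|w|$ divisible by $d+2$. By (a) we can slide the label to $cs_jw$. Now $ww'=u_\alpha^N$ for some $N$ and $w'\in W_\alpha$, and $|w'|$ is divisible by $d+2$.
\end{proof}

\begin{prop}\label{sufficient}
Let $\Gamma(\iota,l,w)$ be balanced, with value $x$. If $gx=x+k\eps$ for some $g\in H_0$ and $k\neq0$, then $G_w$ is not Hopfian.
\end{prop}

\begin{proof}
Start with any balanced configuration in which $0$ is the only key at $L$. Let $\alpha,\beta$ be distinct keys other than $0$. By Lemma \ref{balanced}(b), the keys
$$\alpha,\quad 0,\quad\beta,\quad\alpha,\quad 0,\quad\beta$$
can cross in this order, alternately to $L$ and to $R$. Afterwards $0$ is again the only key at $L$, and the value has been multiplied by $g_\beta g_\alpha g_\beta^{-1}g_\alpha^{-1}$. So every element of $H_0$ is realized by a succession of such rounds.

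Replacing $g$ by $g^{-1}$ if necessary, assume $k>0$, and choose a succession that realizes $g$. Regard a placement of the keys as a bijection $K\cup\{*\}\to J$, where $*$ goes to the hole. A crossing of $\alpha$ precomposes it with the transposition $(\alpha\ *)$. So our succession precomposes it with a fixed permutation. Let $r>0$ be a multiple of $d+2$ and of the order of this permutation.

Repeating the succession $r$ times leads from $\Gamma(\iota,l,w)$ to a balanced configuration with the same $\iota$ and with value $g^rx=x+rk\eps$. By Lemma \ref{balanced}(a), a slide takes it to $\Gamma(\iota,l,wq^{rk})$. Thus $G_w\cong G_{wq^{rk}}$, and Example \ref{lower} gives a non-injective epimorphism of $G_w$ onto itself.
\end{proof}

\begin{ex}\label{matrices}
Matrices that encode a word problem.

Let $P=\langle y_1,\dots,y_p:r_1,\dots,r_{p'}\rangle$ be a finitely presented group. Let $F$ be the free group on $y_1,\dots,y_p,t$, and fix an embedding $F\subset SL_2(\Z)$. Write $[f]$ for the image of $f\in F$ in $P*\langle t\rangle$. The fiber product
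$$M=\{(f,f')\in F\times F:[f]=[f']\}$$
is generated by the finitely many pairs $(y_i,y_i)$, $(t,t)$ and $(r_i,1)$ \cite{Mi}. Let $\chi:M\to\Z$ be the exponent sum of $t$ in the first coordinate. The group $M$ acts on the additive group $M_2(\Z)$ of integral $2\times2$ matrices by $(f,f')\cdot Y=fYf'^{-1}$.

Let $V=M_2(\Z)\oplus\Z\oplus M_2(\Z)\oplus\Z\oplus\Z$, so that $d=11$ and $\eps=(0,0,0,0,1)$. Let $M\times M$ act on $V$ by
$$(\mu_1,\mu_2)(Y_1,n_1,Y_2,n_2,k)=\bigl(\mu_1\cdot Y_1,\,n_1,\,\mu_2\cdot Y_2,\,n_2,\,k+\chi(\mu_1)n_1+\chi(\mu_2)n_2\bigr),$$
and let $s\in GL(V)$ exchange $(Y_1,n_1)$ with $(Y_2,n_2)$. As the matrices $g_\alpha$ we take the identity, $s$, and $(\mu,1)$ for each generator $\mu$ of $M$. All of them fix $\eps$.

Every element of $H$ has the form $(\mu_1,\mu_2)$ or $s(\mu_1,\mu_2)$. The commutator of $(\mu,1)$ and $s$ is $(\mu,\mu^{-1})$. Taking products, we see that for every $\mu_1\in M$ the group $H_0$ contains an element $(\mu_1,\mu_2)$.

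For a word $\omega$ in $y_1,\dots,y_p$, regarded as a matrix, put
$$x_\omega=(2\omega,2,0,0,0)\in\Omega.$$
\end{ex}

\begin{lem}\label{word}
If $\omega=1$ in $P$, then $gx_\omega=x_\omega+2\eps$ for some $g\in H_0$. If $\omega\neq1$ in $P$ and $gx_\omega=x_\omega+k\eps$ with $g\in H$, then $k=0$.
\end{lem}

\begin{proof}
If $\omega=1$ in $P$, then $\mu_1=(\omega t\omega^{-1},t)$ lies in $M$, fixes the matrix $\omega$, and has $\chi(\mu_1)=1$. Take $g=(\mu_1,\mu_2)\in H_0$.

Now let $\omega\neq1$ in $P$ and $gx_\omega=x_\omega+k\eps$. Then $g$ does not exchange the two blocks, so $g=(\mu_1,\mu_2)$. Write $\mu_1=(f,f')$. We have $f\omega f'^{-1}=\omega$, so $[f]$ commutes with $[\omega]$. In the free product $P*\langle t\rangle$, the centralizer of a non-trivial element of $P$ lies in $P$. Hence $[f]\in P$ and $k=2\chi(\mu_1)=0$.
\end{proof}

Combining Theorem \ref{necessary} and Proposition \ref{sufficient} with these two examples, we obtain the main result.

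\begin{thm}\label{main}
There are groups
$$A=\langle a,t_1,\dots,t_r:t_i^{-1}a^{m_i}t_i=a^{n_i}\rangle,\qquad B=\langle b,t'_1,\dots,t'_{r'}:t_i'^{-1}b^{m'_i}t'_i=b^{n'_i}\rangle$$
and a positive integer $m$ such that the set of $n\geq1$ for which $A*_{a^m=b^n}B$ is Hopfian is not recursively enumerable. In particular, no algorithm decides from the labelled graph whether a GBS group, or a $2$-stratifold group, is Hopfian.
\end{thm}

\begin{proof}
By the Novikov--Boone theorem (see \cite{Miller}) we may take $P$ in Example \ref{matrices} to have unsolvable word problem. Form the configurations for the resulting matrices, and let $A$, $B$, $m$ be as in Example \ref{lower}.

Given a word $\omega$, we can compute $w\in W_R$ with $\nu_R(w)=x_\omega$ and $|w|$ divisible by $d+2$. Put $n=D_Rcs_lw$, so that $A*_{a^m=b^n}B=G_w$. If $\omega=1$ in $P$, this group is not Hopfian, by Lemma \ref{word} and Proposition \ref{sufficient}. If $\omega\neq1$ in $P$, it is Hopfian, by Lemma \ref{word} and Theorem \ref{necessary}.

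An enumeration of the Hopfian groups of the family would therefore enumerate the words that are non-trivial in $P$. The trivial words are recursively enumerable, so this would solve the word problem of $P$.
\end{proof}

The spaces $X_{\widehat\Gamma}$ are aspherical. So every endomorphism of the fundamental group is induced by a self-map, which is a homotopy equivalence exactly when the endomorphism is an automorphism. This gives a topological form of the theorem.

\begin{cor}
No algorithm decides, for an annular $2$-stratifold $X$ with two branch curves, whether every $\pi_1$-surjective map $X\to X$ is a homotopy equivalence.
\end{cor}

\end{document}
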